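# The sharp rate of uniform convergence in the incompressible limit of tumor growth with active motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Perthame and Souganidis proved that the solutions of $\rho_t=\Delta\rho^m+\nu\Delta\rho+\rho G(p)$ converge uniformly as $m\to\infty$, for continuous data whose saturated set is a Lipschitz domain. We remove the geometric assumption, allow discontinuous data for positive times, and determine the optimal rate. It is $1/(\log m\,\log\log m)$ in dimension two and $1/\log\log m$ in higher dimensions. We also find the optimal modulus of continuity of the limit density, which need not be Hölder continuous.

## 1. Introduction

Let $\nu>0$, and let $G$ be smooth with $G'<0$ and $G(p_M)=0$ for some $p_M>0$. Put $g=G(0)$. For $m\ge3$ consider, in $\mathbb R^n\times(0,T]$,

$$\partial_t\rho_m=\Delta\rho_m^m+\nu\Delta\rho_m+\rho_mG(p_m),\qquad p_m=\tfrac m{m-1}\rho_m^{m-1},\qquad \rho_m(0)=\rho_{0,m}.\tag{1.1}$$

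The limit problem is

$$\partial_t\rho=\Delta(p+\nu\rho)+\rho G(p),\qquad 0\le\rho\le1,\quad p\ge0,\quad p(1-\rho)=0,\qquad\rho(0)=\rho_0.\tag{1.2}$$

For $u=\nu(1-\rho)-p$, this is the elliptic-parabolic equation $\partial_tu^+-\nu\Delta u=(u^+-\nu)G(u^-)$ of [KPS].

A *solution* of (1.2) is a bounded distributional solution with $\rho\in C([0,T];L^1_{loc})$ and with $\rho_t$ and $\nabla(p+\nu\rho)$ in $L^2_{loc}$ for $t>0$. Existence and uniqueness are proved in Section 2. In [KPS] the viscosity solution is identified with the regular weak solution, so our limit is the same as theirs.

### Previous results

- Perthame, Quirós, Tang and Vauchelet [PQTV] proved convergence of density and pressure in $L^q$, $q<\infty$, for solutions that increase in time.
- Kim, Perthame and Souganidis [KPS, Theorem 1.1] proved that $\rho_m\to\rho$ uniformly. They assume that $\rho_{0,m}\to\rho_0$ uniformly, that $\rho_0$ is continuous, and that $\{\rho_0=1\}$ is a bounded Lipschitz domain. Neither paper gives a rate.
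- For $\nu=0$ and a growth term independent of the pressure, David, Dębiec and Perthame [DDP] obtained the rates $m^{-1/2}$ in $\dot H^{-1}$ and $m^{-1/4}$ in $L^{4/3}$. Wasserstein rates for equations with drift are in [DMS] and, for stationary states, in [PS].
- For elliptic-parabolic equations, DiBenedetto and Gariepy [DG] proved that $u^+$ is continuous. Kriventsov and Soria-Carro [KS] proved Lipschitz estimates in one dimension.

I know of no earlier rate for (1.1), and of no earlier optimal modulus of continuity for (1.2) with $n\ge2$.

### New results

We assume only that the data are measurable and

$$0\le\rho_0\le1,\qquad\|\rho_0\|_{L^1}\le M,\qquad\rho_{0,m}\ge0,\qquad\tfrac m{m-1}\rho_{0,m}^{m-1}\le M.\tag{1.3}$$

In Theorems 1 and 2 and their proofs, constants depend only on $n,\nu,G,M,T$. For small $r>0$ define

$$\sigma_2(r)=\frac1{\log(1/r)\,\log\log(1/r)},\qquad\sigma_n(r)=\frac1{\log\log(1/r)}\quad(n\ge3).$$

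Let $\sigma_1(r)=r^\alpha$, where $\alpha>0$ is a small constant that may decrease from line to line. Write $\|f\|_{ul}=\sup_x\|f\|_{L^1(B_1(x))}$ and $Q_r(x,t)=B_r(x)\times(t-r^2,t]$.

**Theorem 1 (rates).** Assume (1.3). Set $\varepsilon=(\log m)/m$, $\delta=1/m+\|\rho_{0,m}-\rho_0\|_{ul}$ and $b=1/(128n)$. If $\delta$ is sufficiently small, the following hold.

(a) Density and pressure converge at an algebraic rate in $L^1_{loc}$:
$$\sup_{\sqrt\varepsilon\le t\le T}\|\rho_m(t)-\rho(t)\|_{ul}+\sup_x\int_0^T\!\!\int_{B_1(x)}|p_m-p|\le C(\varepsilon^{1/4}+\delta).$$

(b) On $\mathbb R^n\times[\delta^b,T]$ we have $|\rho_m-\rho|\le C\sigma_n(\delta)$.

(c) If $\rho_0$ has modulus of continuity $\omega_0$, then on $\mathbb R^n\times[0,T]$
$$|\rho_m-\rho|\le C\sigma_n(\delta)+\|\rho_{0,m}-\rho_0\|_\infty+2\omega_0(C\delta^{b/4}).$$

In (c), only the modulus of $\rho_0$ near the point considered is used. The theorem also holds in bounded Lipschitz domains with a constant Dirichlet datum $\rho_L\in[0,1)$; see Section 5.

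**Theorem 2 (modulus of continuity).** The limit density is continuous for $t>0$. For small $d$ and $d^{1/4}\le t\le T$,
$$\operatorname{osc}_{Q_d(x,t)}\rho\le C\sigma_n(d).$$

**Theorem 3 (optimality).** Let $n\ge2$, and let $\nu,G$ be as above. There are radial Schwartz functions $0\le\rho_0^1,\rho_0^2\le1$ and constants $c>0$, $0<t_-<T$ with the following properties.

(a) The solution of (1.2) with datum $\rho_0^1$ satisfies, for some $T_*\in(0,T)$ and all small $s>0$,
$$\rho^1(0,T_*)-\rho^1(0,T_*-s)\ge c\,\sigma_n(s).$$

(b) Let $\rho^i_m$ and $\rho^i$ solve (1.1) and (1.2) with the same datum $\rho^i_0$. For every large $m$,
$$\max_{i=1,2}\ \sup_{t_-\le t\le T}|\rho_m^i(0,t)-\rho^i(0,t)|\ge c\,\sigma_n(1/m).$$

Thus for $n\ge2$ the worst-case uniform error has exactly the order $\sigma_n(1/m)$, even for smooth data independent of $m$. Part (a) also shows that the Lipschitz regularity mentioned in the abstract of [PQTV] fails in general. I do not claim that $\alpha$, or the exponent $1/4$ in Theorem 1(a), is optimal.

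The slow rate comes from the closing of a hole in the saturated region. The iterated logarithm is related to the one in Petrovsky's regularity criterion for the heat equation.

We use freely the classical theory of uniformly parabolic equations [LSU]. For fixed $m$ it gives a unique bounded solution of (1.1), which is classical for $t>0$.

## 2. An algebraic rate in $L^1$

Rescale $x$ by $\sqrt\nu$. Put $q=\rho^m/\nu$ if $m<\infty$, $q=p/\nu$ if $m=\infty$, and $w=\rho+q$. Both problems become

$$\rho_t=\Delta w+f_m(w),\qquad\rho=\beta_m(w).\tag{2.1}$$

Here $f_m=\rho G(p)$, the function $\beta_m$ is nondecreasing and 1-Lipschitz, and $\beta_\infty(w)=\min(w,1)$.

The maximum principle gives $p_m\le\max(M,2,p_M)$. So $w$ ranges in a fixed interval $[0,\bar w]$, on which $w+|f_m|\le C\beta_m$. On this interval, for some $\kappa>0$,

$$f_m=g\rho-S_m,\qquad0\le S_m\le Cq,\qquad S_m-\kappa q\ \text{ is nondecreasing in }w.\tag{2.2}$$

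Indeed $S_m=\rho(g-G(p))$ and $\rho\,dp=\nu\,dq$, so we may take $\kappa=\nu\min|G'|$. We also have

$$|\beta_m-\beta_\infty|+|f_m-f_\infty|\le C\varepsilon,\qquad|p_m-\nu q_m|\le C/m.\tag{2.3}$$

To see this, note that $\beta_m\le1+C/m$. If $\beta_m(w)\le1-\varepsilon$, then $w-\beta_m(w)\le1/(\nu m)$. Otherwise both $\beta_m(w)$ and $\beta_\infty(w)$ are within $C\varepsilon$ of $1$. The last bound follows from $\rho^{m-1}|1-\rho|\le C/m$, and the two together give the bound on $f_m$.

Fix $x_0$, let $\eta=\exp\big(-\sqrt{\kappa/2}\,\sqrt{1+|x-x_0|^2}\big)$, and write $\|f\|_\eta=\int|f|\eta$. Then $\Delta\eta\le\frac\kappa2\eta$, and $\sup_{x_0}\|\cdot\|_\eta$ is equivalent to $\|\cdot\|_{ul}$.

**Lemma 2.1.** Two solutions of (2.1) with the same $m\le\infty$ satisfy, for $s<t$,
$$\|(\rho-\tilde\rho)_+(t)\|_\eta+\int_s^t\|(w-\tilde w)_+\|_\eta\le C\|(\rho-\tilde\rho)_+(s)\|_\eta.$$
In particular, comparison and uniqueness hold.

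*Proof.* We have $\partial_t(\rho-\tilde\rho)=0$ a.e. on $\{\rho=\tilde\rho\}$. Hence Kato's inequality and (2.2) give
$$\partial_t(\rho-\tilde\rho)_+\le(\Delta-\kappa)(w-\tilde w)_++(g+\kappa)(\rho-\tilde\rho)_+.$$
Test with $\eta$ and apply Gronwall's lemma. ∎

**Proof of Theorem 1(a) and of existence.** By Lemma 2.1 we may assume $\rho_{0,m}=\rho_0$.

*Step 1: regularity in time.* We have $\|\rho_m(t)\|_{L^j}\le e^{gt}\|\rho_0\|_{L^j}$ for $j=1,2$. Test (2.1) with $w$, and then with $tw_t$. Use $\rho_tw_t\ge\rho_t^2$ and $f_m(w)w_t=\partial_t\int_0^wf_m$, where $|\int_0^wf_m|\le Cw$. This gives
$$\int_0^{T+1}\!\!\int\big(|\nabla w_m|^2+t\,|\partial_t\rho_m|^2\big)\le C.\tag{2.4}$$
Apply Lemma 2.1 to a time translate, and average the starting time over $(t/2,t)$. By (2.4), for $0<\tau\le1$,
$$\|\rho_m(t+\tau)-\rho_m(t)\|_\eta+\int_t^T\|w_m(s+\tau)-w_m(s)\|_\eta\,ds\le C\tau/t.\tag{2.5}$$

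*Step 2: short times.* We use an $H^{-1}$ estimate, as in [DDP]. For $m\le l<\infty$ set $D=\rho_m-\rho_l$ and $z=w_m-w_l$. Then $D_t-(\Delta-1)z$ is bounded in $L^2(\mathbb R^n)$. By (2.3) and the Lipschitz bound on $\beta_m$, we have $Dz\ge D^2-C\varepsilon(w_m+w_l)$. Therefore
$$\tfrac{d}{dt}\|D\|_{H^{-1}}^2+2\|D\|_2^2\le C\|D\|_{H^{-1}}+C\varepsilon.$$
Since $D(0)=0$, it follows that $\int_0^s\|D\|_2^2\le C(s^2+\varepsilon s)$. So there is $s_0\in[\sqrt\varepsilon/2,\sqrt\varepsilon]$ with $\|D(s_0)\|_\eta\le C\varepsilon^{1/4}$.

*Step 3: later times.* We double the time variable, following the method of Kruzhkov and Kuznetsov. For $j\in\{m,l\}$ let
$$F_j(t,s)=\|\beta_j(w_m(t))-\beta_j(w_l(s))\|_\eta.$$
Then $|F_m-F_l|\le C\varepsilon$. With $z=w_m(t)-w_l(s)$, the computation in Lemma 2.1 gives
$$\partial_tF_m+\partial_sF_l=\int\eta\,\operatorname{sgn}(z)\big(\partial_t\rho_m(t)-\partial_s\rho_l(s)\big)\le CF_m+C\varepsilon-\tfrac\kappa2\|z\|_\eta.$$
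Hence $\Phi(t)=\tau^{-1}\int_t^{t+\tau}F_m(t,s)\,ds$ satisfies
$$\Phi'+\frac\kappa{2\tau}\int_t^{t+\tau}\|w_m(t)-w_l(s)\|_\eta\,ds\le C\Phi+\frac{C\varepsilon}\tau.$$
By (2.5), $|\Phi(t)-\|D(t)\|_\eta|\le C(\varepsilon+\tau/t)$. Take $\tau=\varepsilon^{3/4}$, integrate from $s_0$, and use (2.5) once more. Since $w_m$ and $w_l$ are bounded on $[0,s_0]$, we obtain
$$\sup_{\sqrt\varepsilon\le t\le T}\|\rho_m-\rho_l\|_\eta+\int_0^T\|w_m-w_l\|_\eta\le C\varepsilon^{1/4}.$$

Thus $w_l$ converges as $l\to\infty$. The limit satisfies (2.1) with $m=\infty$, and also (2.4). The equation gives $\rho(t)\rightharpoonup\rho_0$ as $t\to0$, and the bound $\|\rho(t)\|_2\le e^{gt}\|\rho_0\|_2$ makes this convergence strong. So the limit solves (1.2). Letting $l\to\infty$ and using (2.3) proves (a). ∎

## 3. From $L^1$ to $L^\infty$

The following form of De Giorgi's lemma needs no upper bound on the diffusivity. It is therefore uniform in $m$.

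**Lemma 3.1.** Let $h=\beta(W)$, with $\beta$ nondecreasing and 1-Lipschitz. Suppose that $h_t=\Delta W+F$ in $Q_r$, with $h_t,\nabla W\in L^2$. Let $k\in\mathbb R$, and suppose that $\operatorname{osc}W$, $r^2|F|$ and $(h-k)_+$ are at most $H$. Then
$$\operatorname*{ess\,sup}_{Q_{r/2}}\,(h-k)_+^{n+3}\le \frac{C(n)H^{n+2}}{|Q_r|}\iint_{Q_r}(h-k)_+.$$
The same holds with $(k-h)_+$ in place of $(h-k)_+$. It also holds if $Q_r$ crosses the parabolic boundary of the domain, provided the truncation vanishes on that part of the boundary and is extended by zero.

*Proof.* Scale to $r=H=1$. For a level $k'\ge k$ and a cutoff $\zeta$, test with $(h-k')_+\zeta^2$. We have $\nabla W\cdot\nabla h\ge|\nabla h|^2$. Moreover $(h-k')_+\nabla W=\nabla\Theta$, where
$$0\le\Theta=\int_{\inf W}^W(\beta(s)-k')_+\,ds\le(h-k')_+.$$
So the cross term equals $\int\Theta\,\Delta\zeta^2$, and
$$\sup_t\int(h-k')_+^2\zeta^2+\iint|\nabla((h-k')_+\zeta)|^2\le C\big\|1+|\zeta_t|+|\nabla\zeta|^2+|D^2\zeta|\big\|_\infty\,\big|\{h>k'\}\cap\operatorname{supp}\zeta\big|.$$

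For $\lambda>0$, let $A_j$ be the measure of $\{h>k+\lambda(1-2^{-j-1})\}\cap Q_{1/2+2^{-j-1}}$. The parabolic Sobolev inequality gives
$$A_{j+1}\le C16^j\lambda^{-2}A_j^{1+2/(n+2)}.$$
Thus $A_j\to0$ if $A_0\le c\lambda^{n+2}$. Since $A_0\le2\lambda^{-1}\iint(h-k)_+$, the estimate follows.

For the other truncation, replace $W$ by $-W$. In the boundary case the same test functions are admissible and no boundary terms appear. ∎

## 4. The modulus of continuity

In this section $m=\infty$, $v=1-\rho$, and inequalities are understood a.e. By (2.4), $\Delta w(t)\in L^2_{loc}$ for a.e. $t$. Since $\rho_t=0$ a.e. on $\{w>1\}$, Kato's inequality applied to $q=(w-1)_+$ gives

$$\Delta q(t)\ge-C\quad\text{for a.e. }t.\tag{4.1}$$

Define
$$P(r)=\sqrt r\quad(n=1),\qquad P(r)=\frac1{\log(1/r)}\quad(n=2),\qquad P(r)=1\quad(n\ge3).$$
For $n\ge2$ we then have $\sigma_n(r)=P(r)/\log\log(1/r)$.

**Lemma 4.1.** Let $R$ be small and let (4.1) hold at time $t$. If $q(t)$ vanishes on at least half of $B_{3R/4}$, then $q(t)\le CP(R)$ in $B_R$.

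*Proof.* For $n\ge3$ this is just the boundedness of $q$. For $n\le2$, let $\mathcal M(r)$ be the supremum over $B_r$ of the subharmonic function $q+C|x|^2$. The mean value inequality on $B_{2R}(x)$, for $x\in B_R$, gives
$$\mathcal M(R)\le(1-c)\mathcal M(3R)+CR^2.$$
The function $\mathcal M$ is convex in $\log r$ if $n=2$, and convex in $r$ if $n=1$. Using this on $[R,\sqrt R]$ gives $\mathcal M(3R)\le\mathcal M(R)+CP(R)$. Combining the two inequalities proves the lemma. ∎

The next lemma is the main step. The sharp modulus depends on the exponent in (ii) being linear in $K$.

**Lemma 4.2.** There are constants $K_0,C_*\ge1$ with the following property. Suppose that $v\le\lambda$ in a cylinder $Q_{2R}$ whose closure lies in $\{t>0\}$, and that
$$K_0\le K\le\log\log(1/R),\qquad P(R)\le K\lambda.$$
Then one of the following holds in $Q_{R/K}$:

(i) $v\ge\lambda/2$;

(ii) $v\le(1-e^{-C_*K})\lambda$.

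*Proof.* Rescale $Q_{2R}$ to $Q_2(0,0)$ and set $h=1-v/\lambda\in[0,1]$ and $\pi=q/\lambda$. We have $R\le\exp(-e^K)$ and $R^2/\lambda\le KR^{3/2}$. So, for $K_0$ large,
$$h_t=\Delta(h+\pi)+F,\qquad|F|\le R,\qquad\Delta\pi\ge-R,\qquad\pi=0\ \text{ on }\{h<1\}.$$
Let $\theta=a/K$. The small constant $a\in(0,1)$ is chosen below, and $C_*$ and $K_0$ are chosen after it.

*Case A: $\int_{B_1}h(\cdot,-\theta)\ge e^{-K}$.* We have $h_t-\Delta h\ge-2R$. The Dirichlet heat kernel of $B_2$ is at least $e^{-C/t}$ on $B_1\times B_1$ for $t\le1$. Hence
$$h\ge e^{-K}e^{-2CK/a}-2R\ge e^{-C_*K}\quad\text{on }B_1\times[-\theta/2,0].$$
This gives (ii), since $K^{-2}\le\theta/2$.

*Case B: $\int_{B_1}h(\cdot,-\theta)<e^{-K}$.* Let
$$\mu(s)=\sup_{-\theta\le t\le0}\int_{B_s}h(\cdot,t).$$

We first show that $\mu(3/4)$ is small. Take a cutoff $1_{B_{3/4}}\le\chi\le1_{B_1}$ and put $Y(t)=\int h\chi$. As long as $Y\le\frac12|B_{3/4}|$, Lemma 4.1 gives $\pi\le CK$ in $B_1$, and so $Y'\le CK$. If $a$ is small and $K_0$ is large, continuity of $Y$ shows that this persists on $[-\theta,0]$. Thus, with $C$ independent of $a$,
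$$\mu(3/4)\le e^{-K}+Ca,\qquad\pi\le CK\,1_{\{h=1\}}\ \text{ in }B_1\times[-\theta,0].\tag{4.2}$$

Next let $1/2\le s'<s\le3/4$ and $\varrho=s-s'$. By the mean value inequality and (4.2),
$$\pi\le CK\varrho^{-n}\mu(s)+R\quad\text{in }B_{s'+\varrho/2}.$$
In this ball, at each time, $\pi$ vanishes outside a set of measure at most $\mu(s)$. Test the equation with a cutoff between $B_{s'}$ and $B_{s'+\varrho/2}$, and use $\theta\le1/K$. This gives
$$\mu(s')\le2e^{-K}+C\varrho^{-n-2}\mu(s)\big(K^{-1}+\mu(s)\big).\tag{4.3}$$

Let $N=2n+3$. We claim that $\mu(1/2)<K^{-N}$. Otherwise $y_j=\mu(1/2+2^{-j-2})$ satisfies $K^{-N}\le y_j\le1$ for every $j$. Then $K^{-1}\le y_j^{1/N}$ and $e^{-K}\le y_j^{1+1/N}$, so (4.3) yields
$$y_{j+1}\le C2^{(n+2)j}y_j^{1+1/N}.$$
By (4.2), $y_0$ is as small as we wish if $a$ is small and $K_0$ is large. Hence $y_j\to0$, a contradiction.

Finally, apply Lemma 3.1 in $Q_{2/K}$ with $W=h+\pi$, $k=0$ and $H=CK$. It gives
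$$h^{n+3}\le CK^{n+2}K^{n-N}=C/K\quad\text{in }Q_{1/K}.$$
So $h\le1/2$ there, which is (i). ∎

**Proof of Theorem 2.** Take $K=(2C_*)^{-1}\log\log(1/d)$ if $n\ge2$, and $K=K_0$ if $n=1$. Let
$$R_j=d^{1/4}(2K)^{-j},\qquad\lambda_j=(1-e^{-C_*K})^j.$$
The bound $v\le\lambda_j$ in $Q_{2R_j}$ holds for $j=0$, and alternative (ii) carries it from $j$ to $j+1$. The iteration stops in one of three ways. In each, $R_j\ge d^{1/2}/(2K)$.

1. *Alternative (i) occurs.* Then $\rho_t=\Delta\rho+g\rho$ in $Q_{R_j/K}$. Interior estimates give $\operatorname{osc}_{Q_d}\rho\le CK^2d^{1/2}$.

2. *The condition $P(R_j)\le K\lambda_j$ fails.* Then $\operatorname{osc}_{Q_d}\rho\le\lambda_j\le P(d^{1/4})/K\le C\sigma_n(d)$.

3. *We reach $R_j<d^{1/2}$.* Then $j\ge\log(1/d)/(4\log2K)$, and
$$\operatorname{osc}_{Q_d}\rho\le\lambda_j\le\exp\Big(-\frac{e^{-C_*K}\log(1/d)}{4\log2K}\Big).$$
For $n=1$ this is a power of $d$. For $n\ge2$ the numerator equals $\sqrt{\log(1/d)}$, so the bound is $o(\sigma_n(d))$.

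In all cases the essential oscillation is at most $C\sigma_n(d)$. This also provides the continuous representative. ∎

## 5. Uniform convergence

Put $\gamma=1/(n+3)$.

**Proof of Theorem 1(b).** Let $d=\delta^{1/(16n)}$ and $t\ge\delta^b=d^{1/8}$. Since $\varepsilon\le\delta^{1/2}$, part (a) shows that the mean of $|\rho_m-\rho|$ over $Q_d=Q_d(x,t)$ is at most $Cd^{-n}\delta^{1/8}=C\delta^{1/16}$. Apply Lemma 3.1 to $\rho_m$, with $k=\sup_{Q_d}\rho$ and with $k=\inf_{Q_d}\rho$. By Theorem 2,
$$|\rho_m-\rho|(x,t)\le\operatorname{osc}_{Q_d}\rho+C\delta^{\gamma/16}\le C\sigma_n(\delta).\qquad∎$$

**Proof of Theorem 1(c).** Let $m\le\infty$, with $\rho_{0,\infty}=\rho_0$, and let $t\le r^2\le1$. Set
$$k=\rho_0(x)+\omega_0(2r)+\|\rho_{0,m}-\rho_0\|_\infty.$$
We estimate $(\rho_m-k)_+$. It vanishes identically unless $k=\beta_m(w_k)$ for some $w_k\in[0,\bar w]$. In that case Kato's inequality gives
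$$\partial_t(\rho_m-k)_+\le\Delta(w_m-w_k)_++C.$$
Test with a cutoff supported in $B_{2r}(x)$. Up to time $t$, the mean of $(\rho_m-k)_+$ over $B_r(x)$ is then at most $Ct/r^2$. Apply the boundary case of Lemma 3.1, and argue in the same way from below. We obtain
$$|\rho_m(x,t)-\rho_0(x)|\le\omega_0(2r)+\|\rho_{0,m}-\rho_0\|_\infty+C(t/r^2)^\gamma.\tag{5.1}$$
For $t\le\delta^b$, use (5.1) for $\rho_m$ and for $\rho$, with $r=\delta^{b/4}$. For $t\ge\delta^b$, use (b). ∎

**Bounded domains.** Let $\Omega$ be bounded and Lipschitz, with $\rho_m=\rho_L$ on $\partial\Omega$ for a constant $\rho_L\in[0,1)$. In (c), assume $\rho_0=\rho_L$ on $\partial\Omega$. Constants may now depend on $\Omega$ and $\rho_L$.

Extend $\beta_m(w)=w$ and $f_m(w)=gw$ to $w<0$. Subtract the exponentially small constant $\rho_L^m/\nu$ from $w_m$, so that every $w_m$ has boundary value $\rho_L$. This preserves (2.3). Section 2 then applies with $\eta=1$, with the space $H^{-1}(\Omega)$, and with the test function $w-\rho_L$ in place of $w$. For the initial trace, use $\|\rho(t)-\rho_L\|_2\le\|\rho_0-\rho_L\|_2+Ct$.

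The proof of (b) at $x$ uses the equation only in $B_{2d^{1/8}}(x)$, so it covers points at least that far from $\partial\Omega$. For the remaining points let $Z=e^{t\Delta}1+(-\Delta)^{-1}1$, with Dirichlet conditions. Then $Z_t\le0$ and $Z_t-\Delta Z=1$. Since $0\le\beta_m'\le1$, the functions $\rho_L\pm CZ$ are barriers for $w_m$. The boundary Hölder estimates for the heat and Laplace equations give, for some $\alpha'>0$,
$$|\rho_m-\rho_L|\le CZ\le C\big(\operatorname{dist}(x,\partial\Omega)/\sqrt t\,\big)^{\alpha'}\le Cd^{\alpha'/16}\qquad(t\ge d^{1/8}).$$
The same bound holds for $\rho$, which proves (b). The proof of (c) is unchanged, because the truncations vanish on $\partial\Omega\cap B_{2r}(x)$.

## 6. A closing hole

From now on $n\ge2$, and constants may depend on the solution considered. Let $\Gamma_s$ be the heat kernel. We identify radial functions with their profiles.

**Proposition 6.1.** Let $(\rho,p)$ be a radial solution of (2.1) with $m=\infty$, and let $r_0>0$. Suppose that on a time interval $[t_2,T_*]$, with $0<t_2<T_*$:

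- $p\le p_M$ and $\rho(r_0,t)=1$;
- $\rho$ is nondecreasing in $t$ and in $r\in[0,r_0]$;
- $\rho(0,t)<1$ for $t<T_*$, and $\rho(0,T_*)=1$.

Then $1-\rho(0,T_*-s)\ge c\,\sigma_n(s)$ for all small $s>0$.

*Proof.* Let $v(x,s)=(1-\rho(x,T_*-s))1_{B_{r_0}}(x)$. Write $\{v(\cdot,s)>0\}=B_{R(s)}$, and put
$$V(s)=v(0,s),\qquad\mathcal N(s)=\int v\,dx,\qquad I(s)=\int v\,\Gamma_s\,dx\le V(s).$$
The functions $R$ and $V$ are nondecreasing, and $V(0+)=0$.

*Step 1: $R(0+)=0$.* Otherwise $\rho$ solves $\rho_t=\Delta\rho+g\rho$ in a fixed ball up to time $T_*$. In the half ball $\{x_1>0\}$, the derivative $\partial_1\rho$ is nonnegative and vanishes at time $T_*$. By the strong maximum principle it vanishes at earlier times too. By analyticity in $x$, $v(\cdot,s)$ is then a positive constant in $B_{R(s)}$. This contradicts continuity at $r=R(s)$.

*Step 2: the flux into the hole.* For a.e. $s$, the function $w$ is radial and in $H^2_{loc}$, hence $C^1$ for $r>0$. In the annulus $R<r<r_0$ we have $-\Delta q=G(\nu q)\in[0,g]$, and $q(R)=0$.

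For small $s$, the maximum of $q$ over the annulus is at least $c>0$. Indeed, either $\nu q>p_M/2$ somewhere, or $-\Delta q\ge G(p_M/2)>0$ throughout. Also
$$R^{n-1}q'(R)-gr^n/n\le r^{n-1}q'(r)\le R^{n-1}q'(R).$$
Divide by $r^{n-1}$ and integrate, using $c\le\max q\le C$. We find that the flux $J=|\partial B_R|\,w_r(R)$ satisfies
$$J\asymp\Big(\int_R^{r_0}r^{1-n}\,dr\Big)^{-1}\asymp R^{n-2}P(R).\tag{6.1}$$
Green's formula in $B_R$ gives, for a.e. $s$,
$$\mathcal N'=J+g\int_{B_R}\rho\ge J,\qquad I'=J\,\Gamma_s(R)+g\int_{B_R}\rho\,\Gamma_s\le J\,\Gamma_s(R)+g.\tag{6.2}$$

*Step 3: a shallow hole is wide.* Fix $s$. For $s'\le s$ put
$$y(s')=\Big(\frac{\mathcal N(s')}{|B_1|V(s)}\Big)^{1/n}\le R(s').$$
By (6.1) and (6.2), $V(s)\,yy'/P(y)\ge c$. Integrating over $(0,s)$ gives
$$\frac{R^2}s\ge\frac{cP(R)}{V}.\tag{6.3}$$
Consequently $V(s)/s\to\infty$ as $s\to0$, and $R(s)\ge s$ for small $s$. In particular $P(R)\ge P(s)$.

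*Step 4: comparison of $V$ and $I$.* Let $X=P(s)/I(s)$. We claim that, for a large constant $X_0$ and small $s$,
$$X\ge X_0\quad\Longrightarrow\quad V\le CI.\tag{6.4}$$

First, $X\ge X_0$ implies $R^2\ge s$. For $n\ge3$ this follows from (6.3). For $n=2$, (6.1) and (6.2) give $\mathcal N(s)\ge csP(s)$. So $R^2<s$ would imply $I\ge c\mathcal N/s\ge cP(s)$, that is, $X\le C$.

If $R^2\ge s$, the cylinder $B_{\sqrt s}\times(T_*-3s,T_*-s]$ lies in the hole. There $1-\rho$ solves the heat equation with a bounded source. Harnack's inequality gives
$$V(s)\le V(2s)\le C\Big(\inf_{B_{\sqrt s/2}}v(\cdot,s)+s\Big)\le C(I(s)+s).$$
Since $s=o(V)$, this proves (6.4).

*Step 5: a differential inequality.* If $R\ge s^{1/4}$, then $J\Gamma_s(R)\le C$. Otherwise $P(R)\le4P(s)$. In both cases, (6.1) and (6.2) give
$$sI'\le CP(s)e^{-R^2/(8s)}+Cs.$$
Let $\xi=\log(1/s)$, and note that $P(s)$ is nonincreasing in $\xi$. By (6.3) and (6.4),
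$$\frac{d}{d\xi}\log X\le CXe^{-cX}+\frac{Cs}I\qquad\text{a.e. on }\{X\ge X_0\}.$$
On this set $s/I\le Cs/V\to0$. So the right side is at most $1/2$ when $X$ and $\xi$ are large, and therefore $X\le Ce^{\xi/2}$. It follows that $s/I=sX/P(s)\le C\xi e^{-\xi/2}$.

Hence, for a large constant $B$, the right side is at most $C\xi^{-2}$ wherever $X\ge B\log\xi$. Since $\xi^{-2}$ is integrable at infinity, $X\le C\log\xi$. Thus
$$V\ge I\ge cP(s)/\log\log(1/s).\qquad∎$$

## 7. Proof of Theorem 3

The first datum produces a closing hole, and it also touches the value $1$ on a distant sphere. This contact creates no pressure in the limit problem. For finite $m$ it creates a brief pulse of pressure, which speeds up the filling of the hole. The second datum is the limit solution at a time after the pulse.

Let $E_t=e^{t(\Delta+g)}$. By uniqueness, the limit solution equals $E_t\rho_0$ as long as this function stays at most $1$. The parameters below are chosen in the order $\Lambda,t_1,T,A,L,\ell$, all independently of $m$.

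### Step 1: the data

Let $\bar\rho_0=|y|^2e^{-|y|^2}$, where $y=x/\Lambda$. With $\theta=t/\Lambda^2$,
$$E_t\bar\rho_0=e^{gt}(1+4\theta)^{-n/2-2}\big(|y|^2+2n\theta(1+4\theta)\big)e^{-|y|^2/(1+4\theta)}.$$
Also $\Delta\bar\rho_0\ge-(2n+8)\Lambda^{-2}\bar\rho_0$. Fix $\Lambda$ so large that:

- $\Lambda^2\ge(4n+16)/g$, and hence $(\Delta+g)\bar\rho_0\ge\frac g2\bar\rho_0$;
- for $t\le2/g$, the profile of $E_t\bar\rho_0$ has exactly two critical points, a nondegenerate minimum at $0$ with value at most $1/4$, and a nondegenerate maximum;
- $\max E_{2/g}\bar\rho_0>1$.

Let $\zeta$ be smooth, with $\zeta(0)=1$ and $0\le\zeta(s)\le(1-s^2)_+$. For $L\ge2$ and small $\ell>0$ put
$$\rho_0=\bar\rho_0+(1-\bar\rho_0)\,\zeta\big((|x|-L)/\ell\big).$$
Let $\rho$ and $\bar\rho$ be the limit solutions with data $\rho_0$ and $\bar\rho_0$.

We have $1-\rho_0\ge\frac12\min\big((|x|-L)^2/\ell^2,1\big)$. The set $\{\,||x|-L|\ge\sqrt t\,\}$ contains a ball of radius $\sqrt t$ centered within $4\sqrt t$ of any given point. Hence, with $c_0=c_0(n)>0$,
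$$e^{t\Delta}\rho_0\le1-c_0\min(t/\ell^2,1).$$
Put $t_1=\min(c_0,1)/(2g)$ and require $\ell^2\le t_1$. Then
$$\rho(t)=E_t\rho_0\le\exp\big(-\tfrac{c_0}2\min(t/\ell^2,1)\big)\qquad(0\le t\le t_1).\tag{7.1}$$

The two data of the theorem are $\rho_0^1=\rho_0$ and $\rho_0^2=\rho(t_1)$.

### Step 2: a hole closes

The difference $\rho(t_1)-E_{t_1}\bar\rho_0$, together with its first two derivatives, is bounded by
$$C_L\ell\, e^{-|x|^2/(8t_1)}\le C_L\ell\, e^{-|x|^2/\Lambda^2}.$$
So for each $L$ and all small $\ell$, we have $(\Delta+g)\rho(t_1)\ge0$, and the profile of $\rho(t_1)$ first increases and then decreases.

The first property gives $\rho(t_1+\tau)\ge\rho(t_1)$ for small $\tau$. By comparison, $\rho$ is nondecreasing in time for $t\ge t_1$. The same holds for $\bar\rho$.

Let $\rho_m$ solve (2.1) with datum $\rho_0$ at time $0$. Let $\hat\rho_m$ solve it with datum $\rho(t_1)$ at time $t_1$. By Theorem 1(c), both converge uniformly to $\rho$ on bounded time intervals. For large $m$ the pressure of $\hat\rho_m$ is at most $p_M$. Hence $p\le p_M$ for $t\ge t_1$.

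We claim that $\{r:\rho(r,t)>k\}$ is an interval for all $t>t_1$ and $0<k<1$. This is Sturm's argument. Suppose instead that, for some large $m$, $\hat\rho_m(\cdot,t)-k$ has signs $+,-,+$ at radii $r_1<r_2<r_3$. Let $\vartheta$ be the spatially constant solution of (2.1) with $\vartheta(t)=k$. Then $\hat\rho_m-\vartheta$ solves a linear parabolic equation.

By the maximum principle, each component of its positivity or negativity set in $[0,\infty)\times[t_1,t]$ reaches time $t_1$. At that time the positivity set is an interval. So a curve in the positivity set joins $(r_1,t)$ to $(r_3,t)$. This curve separates $(r_2,t)$ from the initial line, a contradiction.

Let $t_2\le2/g$ be the first time after $t_1$ at which $\max\rho=1$. For small $\ell$ we have $\rho(0,t_2)\le1/2$, so $\rho(r_0,t_2)=1$ for some $r_0>0$. For $t\ge t_2$ we then have $\rho(r_0,t)=1$, and by the claim $\rho$ is nondecreasing in $r\in[0,r_0]$.

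While $\rho(0,t)<1$, the equation is linear near the origin and the origin is a local minimum. So $\rho_t(0,t)\ge g\rho(0,t)$. Also $\rho(0,t_2)\ge c_1:=E_{t_1}\bar\rho_0(0)>0$. Hence $\rho(0,\cdot)$ first reaches $1$ at a time
$$T_*<T:=1+\frac{2+\log(1/c_1)}g.$$
Note that $T$ does not depend on $L$ or $\ell$. Proposition 6.1 now proves Theorem 3(a).

### Step 3: the pressure pulse

The function $\bar\rho(T+1)$ is integrable and uniformly continuous. Since $\bar\rho$ increases in time, we can fix $A\ge2$ with $\bar\rho\le1/4$ on $\{|x|\ge A-1\}\times[t_1,T+1]$. By Lemma 2.1 and Theorem 2, for each $L$ and all small $\ell$,
$$\rho\le1/2\quad\text{on }\{|x|\ge A-1\}\times[t_1,T+1].\tag{7.2}$$

Suppose a solution of (2.1) has density at most $1-c$ in a cylinder $Q_r$, with $r\le1$. Its equation there is uniformly parabolic with smooth coefficients, uniformly for large $m$. Interior estimates then give
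$$|\rho_t-\Delta\rho-g\rho|=|\Delta q-S_m|\le Cr^{-2}e^{-c'm}\quad\text{in }Q_{r/2}.\tag{7.3}$$

Let $\Sigma=\{\,||y|-L|\le1\}\times[0,t_1/2]$. On $(\mathbb R^n\times[0,t_1])\setminus\Sigma$, the function $\rho$ stays away from $1$, by (7.1) and uniform continuity. The same is therefore true of $\rho_m$ for large $m$, so $q_m$ is exponentially small there. Duhamel's formula, with (7.3) on $[t_1/2,t_1]$, gives
$$\rho_m(t_1)=\rho(t_1)+\psi(t_1)+O(e^{-cm}),\tag{7.4}$$
where
$$\psi(x,t)=\iint_\Sigma e^{g(t-s)}\big[\Delta\Gamma_{t-s}(x-y)\,q_m(y,s)-\Gamma_{t-s}(x-y)\,S_m(y,s)\big]\,dy\,ds.$$
For $t_1\le t\le T$, the function $\psi$ is radial and bounded, and it solves $\psi_t=\Delta\psi+g\psi$.

Recall that $0\le S_m\le Cq_m$ and $\Delta\Gamma_\theta=\big(\frac{|x|^2}{4\theta^2}-\frac n{2\theta}\big)\Gamma_\theta$. Let $|x|\le A+1$, and let $L$ be large in terms of $n,\nu,G,A,T$. Then the integrand lies between $1/8$ and $e^{gT}$ times
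$$L^2(t-s)^{-2}\,\Gamma_{t-s}(x-y)\,q_m(y,s).$$
Define
$$\Psi(t)=\iint_\Sigma L^2(t-s)^{-2}\,\Gamma_{t-s}(|y|-A)\,q_m(y,s)\,dy\,ds.$$
For $L$ large, $\Psi$ is nondecreasing on $[t_1,T]$. Moreover $\psi(A,t)\le e^{gT}\Psi(t)$.

For each $y$, a fixed fraction $c_A$ of the sphere $|x|=A+1$ satisfies $|x-y|\le|y|-A-\frac12$. Averaging over this sphere gives
$$\psi(A+1,t)\ge\tfrac18c_A\,e^{(L-A-2)/(4T)}\,\Psi(t).$$
Now fix $L$ so large that, on $[t_1,T]$,
$$\psi(A,t)\le e^{gT}\Psi(t),\qquad\psi(A+1,t)\ge2e^{2gT}\Psi(t).\tag{7.5}$$
Then fix $\ell$ small enough for all the requirements above.

It remains to bound the size of the pulse from below. Let $\chi$ be a standard mollifier of radius $1/m$, centered at a point of the sphere $|y|=L$. For $t\le m^{-3}$, the equation gives
$$\int\rho_m(t)\chi\ge1-C/m-Cm^2t\ge1-C'/m.$$
By Jensen's inequality, $\int\rho_m^m\chi\ge c$. Since $\chi\le Cm^n$, we get $\iint_\Sigma q_m\ge cm^{-n-3}$. Therefore
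$$\Psi\ge cm^{-n-3}\ \text{ on }[t_1,T],\qquad\psi(\cdot,t_1)\ge cm^{-n-3}\ \text{ on }\overline B_{A+1}.\tag{7.6}$$

### Step 4: a shift in time

Let $\tau=m^{-2(n+3)(n+4)}$ and
$$z(x,t)=\rho_m(x,t)-\hat\rho_m(x,t+\tau).$$
By (5.1) with $r=\tau^{1/4}$, we have $\|\hat\rho_m(t_1+\tau)-\rho(t_1)\|_\infty\le Cm^{-n-4}$. So (7.4) gives
$$z(t_1)=\psi(t_1)+O(m^{-n-4}).$$
By (7.6), $z(t_1)>0$ on $\overline B_{A+1}$ for large $m$.

We claim that $z\ge0$ on $B_{A+1}\times[t_1,T]$. By comparison for (2.1), it suffices to show that $z$ stays positive on the sphere $|x|=A+1$. Suppose it first vanishes there at a time $t'\le T$. Then $z\ge0$ on $B_{A+1}\times[t_1,t']$.

In $\{|x|>A\}$, use (7.1), (7.2) and (7.3) with $r=\sqrt\tau$ to get
$$(\partial_t-\Delta-g)(z-\psi)=O(e^{-cm}).$$
On $|x|=A$, for $t\le t'$, we have $z-\psi\ge-e^{gT}\Psi(t')$. The maximum principle in the exterior domain therefore gives
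$$z-\psi\ge-e^{2gT}\Psi(t')-Cm^{-n-4}.$$
By (7.5) and (7.6), for large $m$,
$$z(A+1,t')\ge e^{2gT}\Psi(t')-Cm^{-n-4}>0.$$
This contradiction proves the claim.

In particular $\rho_m(0,T_*-\tau)\ge\hat\rho_m(0,T_*)$. Together with part (a), this yields
$$c\,\sigma_n(\tau)\le\rho(0,T_*)-\rho(0,T_*-\tau)\le|\rho-\hat\rho_m|(0,T_*)+|\rho_m-\rho|(0,T_*-\tau).$$
Finally, $\sigma_n(\tau)\ge c\,\sigma_n(1/m)$, and $\hat\rho_m(\cdot,t_1+t)$ is the solution with datum $\rho_0^2$. This proves Theorem 3(b), with $t_-=(T_*-t_1)/2$. ∎
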